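\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\Pn}{\mathcal P_n}

\title{A short proof of the differential\\ Chebyshev--Markov--Stieltjes inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gilboa and Peled proved that the Chebyshev--Markov--Stieltjes inequalities hold in differentiated form when the weight is Lipschitz and bounded away from zero. We give a one-page proof, with an explicit constant, by composing the classical extremal polynomials with affine contractions of the interval. No orthogonal polynomials and no estimates on quadrature nodes are needed. Together with an elementary decay estimate, the same argument treats all weights of bounded variation that are bounded away from zero. This includes the two further theorems of Gilboa and Peled, on Sobolev weights and on weights with jumps.
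\end{abstract}

\section{Introduction}

Let $w\ge0$ be an integrable function on $I=[-1,1]$ with positive integral, and let $n\ge1$. Write $\Pn$ for the real polynomials of degree at most $n$, and $\int fw$ for $\int_I f(t)w(t)\,dt$. Let $\M_n$ be the set of positive measures $\mu$ on $I$ such that $\int f\,d\mu=\int fw$ for all $f\in\Pn$. Put
\[
\pi(x)=\sup_{\mu\in\M_n}\mu([-1,x]),\qquad
\lambda(x)=\sup_{\mu\in\M_n}\mu(\{x\}),\qquad
E(x)=\pi(x)-\int_{-1}^x w(t)\,dt .
\]
The Chebyshev--Markov--Stieltjes inequalities give $0\le E\le\lambda$. Gilboa and Peled \cite{GP} discovered that $\lambda$ also controls $E'=\pi'-w$. The following is their main theorem \cite[Theorem~1.1]{GP}, with an explicit value in place of their constant $C(w)$. Throughout,
\[
m=\inf_I w,\qquad M=\sup_I w,\qquad \kappa=M/m .
\]

\begin{theorem}\label{thm:lip}
Suppose that $m>0$ and that $w$ is Lipschitz with constant $R$. Put $K=1+2R/m$. At every $x\in(-1,1)$ where $\pi$ is differentiable,
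\[
-K\,\frac{\lambda(x)}{1-x}\;\le\;\pi'(x)-w(x)\;\le\;K\lambda(x)\min\Big\{\frac1{1+x},\,4n^2\Big\}.
\]
\end{theorem}

We also prove the following extension. For $w$ of bounded variation, $\sigma=|dw|$ denotes the total variation measure of the Stieltjes measure $dw$ on $(-1,1)$.

\begin{theorem}\label{thm:bv}
Suppose that $m>0$ and that $w$ has total variation $V<\infty$. Put
\[
C=768\Big(1+\frac Vm\Big)\exp\Big(\frac Vm\Big),\qquad
\Omega(x)=\int\min\Big\{1,\frac{\lambda(x)}{m|t-x|}\Big\}\,d\sigma(t).
\]
At every $x\in(-1,1)$ where $\pi$ is differentiable and $w$ is continuous,
\[
-C\Big(\frac{\lambda(x)}{1-x}+\Omega(x)\Big)\le\pi'(x)-w(x)\le
C\Big(\lambda(x)\min\Big\{\frac1{1+x},n^2\Big\}+\Omega(x)\Big).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $w$ be as in Theorem~\ref{thm:bv}.
\begin{enumerate}
\item[(a)] If $w$ is absolutely continuous and $w'\in L^\gamma$ with $1<\gamma<\infty$, then Theorem~\ref{thm:bv} holds with $\Omega(x)$ replaced by $\|w'\|_\gamma\,(2\gamma\lambda(x)/m)^{1-1/\gamma}$.
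\item[(b)] Suppose that $w$ is continuous except at $s_1,\dots,s_L$. For every $\varepsilon>0$ there is $A=A(w,\varepsilon)$ such that $|\pi'(x)-w(x)|\le\varepsilon$ at every differentiability point $x$ of $\pi$ with $1-x^2\ge A/n^2$ and $|x-s_i|\ge A/n$ for all $i$.
\end{enumerate}
\end{corollary}

Part (a) is \cite[Theorem~1.2]{GP}, and part (b) contains \cite[Theorem~1.3]{GP}. In \cite{GP} the class $\M_n$ is defined as above, but the proofs work with moments up to degree $2n-1$. We allow every degree, so both conventions are covered: replacing $n$ by $2n-1$ costs at most a factor $4$ in the terms $n^2$.

\paragraph{Previous work.}
For Jacobi weights with nonnegative exponents, a lower bound on $\pi'$ was obtained earlier by Kuijlaars \cite{Ku}. The only proof of the general results that I know of is the one in \cite{GP}. It derives a formula for $\pi'$ and then estimates the boundary terms at $\pm1$ in that formula. This requires two-sided pointwise bounds on orthogonal polynomials, which come from a theorem of Badkov \cite{Ba} or, in the Lipschitz case, from Korous's comparison theorem and Legendre asymptotics. It also requires estimates for the position and spacing of quadrature nodes, lower bounds for the derivatives of the node polynomials, and a case analysis over the types of canonical representation.

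\paragraph{What is new.}
Our proof uses none of these ingredients. It rests on one observation: an affine contraction of $I$ towards an endpoint turns a polynomial majorant of one step function into a majorant of another, with the same degree and almost no increase in error. No boundary terms arise. The whole proof of Theorem~\ref{thm:lip} is Section~\ref{sec:lip}.

For rougher weights, Badkov's theorem is replaced by a sign argument, Lemma~\ref{lem:decay}. The extension to bounded variation appears to be new. So does the explicit constant in Corollary~\ref{cor}(a); finding one was left open in \cite[Section~8]{GP}. (The auxiliary Proposition~7.1 of \cite{GP} gives a faster rate of decay near a jump than Theorem~\ref{thm:bv} does. That rate is not part of any of the three theorems, and we do not reprove it.)

\paragraph{Borrowed ideas.}
Bounding $\pi$ near $x$ by a perturbed majorant, with a different perturbation, occurs in \cite[Lemma~6.1]{GP}. Step~2 below is the argument of \cite[Lemma~5.6]{GP}, which was inspired by Erd\H os and Lengyel \cite{EL}. There the contraction is applied only to an interpolation polynomial, and it plays no part in the Lipschitz theorem. The zero-by-zero argument in Lemma~\ref{lem:decay} is modelled on Szeg\H o's treatment of monotone weights \cite[Theorem~7.2]{Sz}.

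\section{Two classical facts}\label{sec:facts}

Let $\chi_y$ be the indicator function of $[-1,y]$. Inequalities between functions are meant on $I$. Directly from the definitions, for $f\in\Pn$,
\begin{equation}\label{eq:dual}
f\ge\chi_y\ \Longrightarrow\ \pi(y)\le\int fw,
\qquad\qquad
f\ge0\ \Longrightarrow\ f(y)\lambda(y)\le\int fw .
\end{equation}
From now on we fix $x\in(-1,1)$ and write $\lambda=\lambda(x)$.

The first fact is the construction behind the classical inequalities; see \cite{KS}. It says that both bounds in \eqref{eq:dual} are attained. For completeness it is proved in the appendix.

\begin{factA}[Chebyshev, Markov, Stieltjes]
There are $p,q\in\Pn$ such that
\[
p(x)=q(x)=1,\qquad 0\le p-\chi_x\le q,\qquad \int pw=\pi(x),\qquad \int qw=\lambda .
\]
Moreover, there are a finite set $Z\subset I\setminus\{x\}$ and a measure $\mu\in\M_n$ carried by $Z\cup\{x\}$ such that
\begin{equation}\label{eq:q}
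q(t)=\prod_{u\in Z}\Big(\frac{t-u}{x-u}\Big)^{d_u},
\qquad d_u=2\ \text{ if }|u|<1,\qquad d_{\pm1}=1 .
\end{equation}
\end{factA}

The second sentence is not needed for Theorem~\ref{thm:lip}. Note that $\lambda=\int qw>0$. We put $e=p-\chi_x$, so that
\[
0\le e\le q,\qquad E(x)=\int ew\le\lambda .
\]

The second fact is Markov's inequality \cite[Theorem~5.1.8]{BE}, applied to $f-H/2$.

\begin{factB}[Markov]
If $f\in\Pn$ and $0\le f\le H$ on a closed interval of length $\ell$, then $|f'|\le n^2H/\ell$ on that interval.
\end{factB}

\section{Proof of Theorem~\ref{thm:lip}}\label{sec:lip}

By a \emph{contraction} we mean an affine map $T\colon I\to I$ with slope $s\in(0,1]$ that fixes $-1$ or $1$. For $f\ge0$, a change of variables gives
\begin{equation}\label{eq:contr}
\int (f\circ T)\,w\le\frac{\rho}{s}\int fw,
\qquad\text{where }\rho=\sup_{t\in I}\frac{w(t)}{w(Tt)}\le\kappa .
\end{equation}
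Since $|Tt-t|\le2(1-s)$, the Lipschitz condition also gives $\rho\le1+2R(1-s)/m$. Equivalently,
\begin{equation}\label{eq:rho}
\frac\rho s\le1+K\delta,\qquad\text{where }\delta=\frac1s-1 .
\end{equation}

\paragraph{Step 1: contract $p$.}
Given $y\in(-1,1)\setminus\{x\}$, let $T$ be the contraction with $Ty=x$. Explicitly,
\begin{equation}\label{eq:delta}
\begin{aligned}
&\text{if }y>x,&&T\text{ fixes }-1,&&s=\frac{1+x}{1+y},&&\delta=\frac{y-x}{1+x};\\
&\text{if }y<x,&&T\text{ fixes }1,&&s=\frac{1-x}{1-y},&&\delta=\frac{x-y}{1-x}.
\end{aligned}
\end{equation}
The polynomial $p\circ T$ lies in $\Pn$, and $p\circ T-\chi_y=e\circ T\ge0$. Hence \eqref{eq:dual} gives
\begin{equation}\label{eq:key}
E(y)\le\int(e\circ T)\,w .
\end{equation}
By \eqref{eq:contr} and \eqref{eq:rho}, it follows that $E(y)-E(x)\le K\delta E(x)\le K\delta\lambda$. Divide by $|y-x|$ and let $y\to x$ from each side:
\begin{equation}\label{eq:two}
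-\frac{K\lambda}{1-x}\le\pi'(x)-w(x)\le\frac{K\lambda}{1+x}.
\end{equation}

It remains to prove the upper bound $4Kn^2\lambda$. For $x>0$ it follows from \eqref{eq:two}. The next two steps treat $x\le0$, and they use only that $0<m\le w\le M$.

\paragraph{Step 2: contract $q$.}
If $\frac{x-1}2\le z\le\frac{x+1}2$, there is a contraction $T$ with $Tx=z$ and $s\ge\frac12$. By \eqref{eq:dual} and \eqref{eq:contr}, we have $q(z)\lambda\le\int(q\circ T)w\le2\kappa\lambda$. Thus, for every $x\in(-1,1)$,
\begin{equation}\label{eq:mid}
q\le2\kappa\qquad\text{on }\Big[\frac{x-1}2,\frac{x+1}2\Big].
\end{equation}

\paragraph{Step 3: add a multiple of $q$ to $p$.}
Let $x\le0$. The interval $[x,\frac{x+1}2]$ has length at least $\frac12$, and on it $0\le p\le q\le2\kappa$. By Fact~B, $|p'|\le4\kappa n^2$ there. So $p\ge1-4\kappa n^2h$ on $[x,x+h]$ for small $h>0$.

Fix $c>4\kappa n^2$. Since $p\ge\chi_x$, $q\ge0$ and $q(x)=1$, we get $p+chq\ge\chi_{x+h}$ for all small $h>0$. By \eqref{eq:dual}, $\pi(x+h)\le\pi(x)+ch\lambda$. Therefore
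\begin{equation}\label{eq:edge}
\pi'(x)\le4\kappa n^2\lambda\qquad(x\le0).
\end{equation}
Finally $M\le m+2R$, so $\kappa\le K$. As $w(x)\ge0$, this completes the proof.\qed

\begin{remark}
Gilboa and Peled ask whether similar results hold for Jacobi weights $w(t)=(1-t)^\alpha(1+t)^\beta$. When $\alpha,\beta\ge0$, Step~1 applies directly. Indeed, $\rho\le s^{-\beta}$ if $T$ fixes $-1$, and $\rho\le s^{-\alpha}$ if $T$ fixes $1$. Hence
\[
-(1+\alpha)\frac{\lambda(x)}{1-x}\le\pi'(x)-w(x)\le(1+\beta)\frac{\lambda(x)}{1+x}.
\]
\end{remark}

\section{Weights of bounded variation}\label{sec:bv}

In this section $w$ is as in Theorem~\ref{thm:bv}, and $D=\exp(V/m)$. The measure $\sigma$ has mass at most $V$, and $\kappa\le1+V/m$. To repeat Step~1 we must integrate $q$ against $\sigma$, so we first bound $q$ pointwise.

\begin{lemma}\label{lem:decay}
For all $t\in I$ we have $|t-x|\,q(t)\le D\lambda/m$.
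\end{lemma}

\begin{proof}
Put $G(t)=(t-x)q(t)$ and $\Phi(t)=\int_x^tG(r)w(r)\,dr$. The function $\Phi$ is continuous, strictly decreasing on $[-1,x]$, strictly increasing on $[x,1]$, and zero at $x$. For $\tau>0$, let $[a,b]=\{t\in I:\Phi(t)\le\tau\}$. We claim that
\begin{equation}\label{eq:sign}
\int_a^b(t-x)q'(t)w(t)\,dt\le0 .
\end{equation}
By \eqref{eq:q}, $(t-x)q'(t)=\sum_{u\in Z}d_uh_u(t)$, where
\[
h_u(t)=\frac{t-x}{t-u}\,q(t)\in\Pn .
\]
So it suffices to show that $\int_a^bh_uw\le0$ for each $u\in Z$.

Suppose first that $u\in[a,b]$. Then $h_u\ge0$ on $I\setminus[a,b]$. Also $h_u$ vanishes at all points of $Z\cup\{x\}$ other than $u$. Therefore
\[
\int_a^bh_uw\le\int h_uw=\int h_u\,d\mu=\mu(\{u\})\,(u-x)\,q'(u)\le0 .
\]
The last step holds because $q$ attains its minimum over $I$ at $u$.

Suppose next that $u\notin[a,b]$. For $t\in[a,b]$,
\[
\frac{t-x}{x-u}-\frac{t-x}{t-u}=\frac{(t-x)^2}{(x-u)(t-u)}\ge0,
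\qquad\text{so}\qquad
\int_a^bh_uw\le\frac{\Phi(b)-\Phi(a)}{x-u}.
\]
If $u<a$, then $a>-1$ and so $\Phi(a)=\tau\ge\Phi(b)$. If $u>b$, then likewise $\Phi(b)=\tau\ge\Phi(a)$. In both cases the last fraction is at most $0$. This proves \eqref{eq:sign}.

By \eqref{eq:sign}, $\int_a^bG'w\le\int_a^bqw\le\lambda$. Since $G(a)\le0\le G(b)$, integration by parts gives
\[
m\big(|G(a)|+|G(b)|\big)\le G(b)w(b-)-G(a)w(a+)\le\lambda+\int_{(a,b)}|G|\,d\sigma .
\]
Every $t\ne x$ is an endpoint of the interval $[a,b]$ that corresponds to $\tau=\Phi(t)$. Hence, for all $t\in I$,
\[
|G(t)|\le\frac\lambda m+\frac1m\int_{\{r:\ \Phi(r)<\Phi(t)\}}|G(r)|\,d\sigma(r).
\]
Now iterate, as in Gronwall's lemma. By symmetry, the set $\{\Phi(r_1)>\dots>\Phi(r_j)\}$ has $\sigma^{\otimes j}$-measure at most $V^j/j!$. After $k$ iterations,
\[
|G(t)|\le\frac\lambda m\sum_{j<k}\frac{(V/m)^j}{j!}+\frac{(V/m)^k}{k!}\max_I|G| .
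\]
Let $k\to\infty$.
\end{proof}

We also need the standard bound
\begin{equation}\label{eq:chr}
\lambda\le128M\Big(\frac{\sqrt{1-x^2}}n+\frac1{n^2}\Big).
\end{equation}
Here is the usual proof. Let $k=\lfloor n/2\rfloor+1$. The Jackson kernel $J(\theta)=\big(\frac{\sin(k\theta/2)}{k\sin(\theta/2)}\big)^4$ is an even trigonometric polynomial of degree $2k-2\le n$. On the period interval $\mathbb T$ centred at $0$ it satisfies $J(\theta)\le\min\{1,(8/(n\theta))^4\}$. Write $x=\cos\theta_0$, and define $f\in\Pn$ by $f(\cos\theta)=J(\theta-\theta_0)+J(\theta+\theta_0)$. Then $f\ge0$, $f(x)\ge1$, and
\[
\int_If(t)\,dt=\int_{\mathbb T}J(\theta)\,|\sin(\theta+\theta_0)|\,d\theta
\le\int_{\mathbb T}J(\theta)\big(|\sin\theta_0|+|\theta|\big)\,d\theta
\le\frac{64\sqrt{1-x^2}}{3n}+\frac{128}{n^2}.
\]
So \eqref{eq:chr} follows from \eqref{eq:dual}.

\begin{lemma}\label{lem:bounded}
We have $q\le768\kappa D$ on $I$.
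\end{lemma}

\begin{proof}
Let $|t|\le1-n^{-2}$. If $t\in[\frac{x-1}2,\frac{x+1}2]$, then $q(t)\le2\kappa$ by \eqref{eq:mid}. Otherwise $t$ is closer to the endpoint of $I$ on its side of $x$ than it is to $x$. Then $|t-x|\ge n^{-2}$ and $|t-x|\ge(1-x^2)/4$, so \eqref{eq:chr} gives $\lambda\le384M|t-x|$. Using Lemma~\ref{lem:decay}, we have $q(t)\le384\kappa D$ in both cases.

Every point of $I$ is within $n^{-2}$ of such a $t$. By Fact~B, the maximum $H$ of $q$ on $I$ therefore satisfies $H\le384\kappa D+H/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
Take $y$, $T$ and $\delta$ as in \eqref{eq:delta}. The sign $\pm$ below is that of $y-x$. From \eqref{eq:key} and $0\le e\le q$,
\[
E(y)\le\int_Ie(Tt)w(Tt)\,dt+\int_Iq(Tt)\,|w(t)-w(Tt)|\,dt .
\]
The first integral is at most $E(x)/s\le E(x)+\delta\lambda$.

In the second integral, for almost every $t$, the factor $|w(t)-w(Tt)|$ is at most the $\sigma$-measure of the segment between $t$ and $Tt$. A given point $r$ lies in this segment only when $t$ is between $r$ and $T^{-1}r$. These $t$ form an interval of length at most $\delta(1\pm r)$. On it $q(Tt)=q(r)+O(\delta)$, uniformly in $r$. By Fubini's theorem,
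\[
E(y)-E(x)\le\delta\lambda+\delta\int(1\pm r)q(r)\,d\sigma(r)+O(\delta^2).
\]
Divide by $|y-x|=\delta(1\pm x)$, let $y\to x$, and use $1\pm r\le(1\pm x)+|r-x|$. With Lemmas~\ref{lem:decay} and~\ref{lem:bounded} we obtain
\begin{align*}
\pm\big(\pi'(x)-w(x)\big)
&\le\frac1{1\pm x}\Big(\lambda+\int|r-x|\,q(r)\,d\sigma(r)\Big)+\int q\,d\sigma\\
&\le\Big(1+\frac{DV}m\Big)\frac{\lambda}{1\pm x}+768\kappa D\,\Omega(x).
\end{align*}
Both coefficients are at most $C$. The upper bound with $n^2$ in place of $1/(1+x)$ follows from this when $x>0$, and from \eqref{eq:edge} when $x\le0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $\ell=\lambda/m$.

(a) Here $d\sigma=|w'|\,dt$. Apply H\"older's inequality to $\Omega(x)$, using
\[
\int_{\mathbb R}\min\{1,\ell/|t|\}^{\gamma/(\gamma-1)}\,dt=2\gamma\ell .
\]

(b) Let $A\ge1$. The hypothesis gives $n\sqrt{1-x^2}\ge\sqrt A$, so $\lambda\le256M\sqrt{1-x^2}/n$ by \eqref{eq:chr}. Hence
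\[
\frac\lambda{1\pm x}\le\frac{512M}{\sqrt A},\qquad
\ell\le\frac{256\kappa}{\sqrt A},\qquad
\frac\ell{|x-s_i|}\le\frac{256\kappa}A .
\]
The atoms of $\sigma$ lie among the $s_i$. If $\sigma_0$ is the non-atomic part of $\sigma$, then
\[
\Omega(x)\le\frac{256\kappa V}A+V\sqrt\ell+\sup_z\sigma_0\big([z-\sqrt\ell,z+\sqrt\ell\,]\big).
\]
The last term tends to $0$ with $\ell$, since the distribution function of $\sigma_0$ is uniformly continuous. So all error terms in Theorem~\ref{thm:bv} tend to $0$ as $A\to\infty$, uniformly in $n$ and $x$.
\end{proof}

\appendix
\section{The classical proof of Fact A}

\emph{The measure $\mu$ and the polynomial $q$.}
Since $\int|f|w$ is a norm on $\Pn$, the integral $\int fw$ attains a minimum $c$ on the set $\{f\in\Pn:f\ge0,\ f(x)=1\}$, say at $f_0$. The functional $f\mapsto\int fw-cf(x)$ is nonnegative on nonnegative $f\in\Pn$, and $1\in\Pn$. By the Hahn--Banach and Riesz theorems, it is given by a positive measure $\nu$ on $I$. As $\int f_0\,d\nu=0$, this measure is carried by the set $Z$ of zeros of $f_0$ in $I$. Put $\mu=\nu+c\,\delta_x\in\M_n$, where $\delta_x$ is the unit mass at $x$.

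Interior zeros of $f_0$ are multiple, so $d=\sum_{u\in Z}d_u\le n$. Thus \eqref{eq:q} defines a polynomial $q\in\Pn$ with $q\ge0$ and $q(x)=1$. By \eqref{eq:dual},
\[
\lambda\le\int qw=\int q\,d\mu=\mu(\{x\})\le\lambda .
\]

\emph{The polynomial $p$.}
Let $p$ be the Hermite interpolant of degree at most $d$ that equals $\chi_x$ on $Z\cup\{x\}$ and has $p'=0$ on $Z\cap(-1,1)$. We show that $p\ge\chi_x$. If $Z$ has no point to the right of $x$, then $p\equiv1$.

Otherwise let $x^+$ be the first such point. By Rolle's theorem, $p'$ has a zero in each of the $|Z|-1$ gaps between consecutive points of $Z\cup\{x\}$ other than $(x,x^+)$. Together with the $d-|Z|$ points of $Z\cap(-1,1)$, this gives $d-1$ zeros of the nonzero polynomial $p'$. So they are simple and there are no others. In particular, $p$ decreases from $1$ to $0$ on $[x,x^+]$. Following the sign changes of $p'$ away from this interval, we find local maxima at the Rolle points and local minima at the points of $Z\cap(-1,1)$. Beyond the outermost points of $Z\cup\{x\}$, the polynomial grows as we move outwards. Hence $p\ge\chi_x$.

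By \eqref{eq:dual},
\[
\pi(x)\le\int pw=\int p\,d\mu=\mu([-1,x])\le\pi(x).
\]
Finally, $1-p+q$ is the Hermite interpolant of the same kind for the indicator function of $[x,1]$. By the mirror image of the argument above, it majorizes that indicator. So $1-p+q\ge1-\chi_x$, that is, $p-\chi_x\le q$.\qed

\begin{thebibliography}{9}

\bibitem{Ba}
V.~M. Badkov, Asymptotic and extremal properties of orthogonal polynomials in the presence of singularities in the weight, \emph{Trudy Mat. Inst. Steklov.} 198 (1992), 41--88.

\bibitem{BE}
P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, 1995.

\bibitem{EL}
P. Erd\H os and B.~A. Lengyel, On fundamental functions of Lagrangean interpolation, \emph{Bull. Amer. Math. Soc.} 44 (1938), 828--834.

\bibitem{GP}
S. Gilboa and R. Peled, A differential version of the Chebyshev--Markov--Stieltjes inequalities, \emph{J. Approx. Theory} 196 (2015), 13--54. Numbering follows arXiv:1407.2467.

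\bibitem{KS}
S. Karlin and W.~J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}, Interscience, 1966.

\bibitem{Ku}
A.~B.~J. Kuijlaars, Chebyshev type quadrature for Jacobi weight functions, \emph{J. Comput. Appl. Math.} 57 (1995), 171--180.

\bibitem{Sz}
G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
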